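\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,lmodern,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of a weighted Central Limit Theorem]
{A short proof of Selberg's Central Limit Theorem weighted by Linear Statistics of Zeta Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fazzari, Gerspach, and Minelli evaluated the joint moments of the logarithm of the Riemann zeta function and the linear statistics of its zeros. We give a short unconditional proof of their theorem, with the same support condition and the same error term. All the moments are read off from a single generating function, and no combinatorial analysis is needed. Under the Riemann Hypothesis, the same proof reaches the full Hughes--Rudnick range of support for the complex logarithm, a range which those authors obtained for its imaginary part.
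\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Selberg \cite{Selberg,Tsang}, the values of $\log\zeta(\frac12+it)$ for $T\le t\le 2T$ are asymptotically complex Gaussian, with mean $0$ and variance $\log\log T$. Two facts lie behind this. First, $\log\zeta$ is close on average to a short sum over primes. Second, the phases $p^{-it}$ in that sum imitate independent random points on the unit circle.

The same phases govern the zeros, by way of the explicit formula. Write the nontrivial zeros, with multiplicity, as $\frac12+i\gamma$ with $\gamma\in\mathbb C$, and put $\hat\phi(u)=\int_{\mathbb R}\phi(y)e^{-2\pi iuy}\,dy$. We work with test functions such that
\begin{equation}\label{test}
\phi\not\equiv0 \text{ is even and real on }\mathbb R,\qquad \hat\phi\in C_c^\infty(\mathbb R).
\end{equation}
Such a $\phi$ extends to an entire function. We set $\eta=\eta_\phi:=\max\supp\hat\phi$ and
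\[
N_\phi(t):=\sum_\gamma\phi\Big(\frac{\log T}{2\pi}(\gamma-t)\Big),\qquad
\sigma_\phi^2:=\int_{\mathbb R}\min(|u|,1)\,\hat\phi(u)^2\,du .
\]
Hughes and Rudnick \cite{HR} proved that, when $k\eta<2$, the smoothly averaged $k$-th moment of $N_\phi-\hat\phi(0)$ tends to $\mu_k\sigma_\phi^k$. Here $\mu_k$ is the $k$-th Gaussian moment, so that $e^{c^2/2}=\sum_{k\ge0}\mu_kc^k/k!$.

Fazzari, Gerspach, and Minelli \cite{FGM} showed that these two results hold jointly. Our aim is to give a simpler proof of their main theorem, which we state as follows.

\begin{thm}\label{main}
Fix integers $h,\ell,k\ge0$, and let $r$ be the least even integer greater than $k$. Let $\phi$ satisfy \eqref{test}, with $\supp\hat\phi\subseteq(-\frac2r,\frac2r)$. Then, for $T\ge3$,
\begin{equation}\label{moments}
\begin{split}
\frac1T\int_T^{2T}&\big(\log\zeta(\tfrac12+it)\big)^h\big(\overline{\log\zeta(\tfrac12+it)}\big)^\ell\big(N_\phi(t)-\hat\phi(0)\big)^k\,dt\\
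&=\one(h=\ell)\,h!\,\mu_k\sigma_\phi^k(\log\log T)^h+O\big((\log\log T)^{(h+\ell-1)/2}\big).
\end{split}
\end{equation}
\end{thm}

For even $k$ we have $r=k+2$, and this is exactly \cite[Theorem 1.1]{FGM}. Odd $k$ requires no extra work. One further paragraph of proof gives the whole range of Hughes and Rudnick, conditionally.

\begin{thm}\label{mainRH}
If the Riemann Hypothesis holds, then \eqref{moments} is valid for all fixed integers $h,\ell,k\ge0$ and every $\phi$ satisfying \eqref{test} with $k\eta<2$.
\end{thm}

By the binomial theorem, it follows that the $\ell$-th moment of either $\Re\log\zeta$ or $\Im\log\zeta$ against $(N_\phi-\hat\phi(0))^k$ is then
\[
\mu_\ell\mu_k\sigma_\phi^k\big(\tfrac12\log\log T\big)^{\ell/2}+O\big((\log\log T)^{(\ell-1)/2}\big).
\]
For the imaginary part and even $k$, this is \cite[Theorem 1.2]{FGM}. (The factor $\frac12$ is present in the proof there, though omitted from the statement.) The real part is not covered in \cite{FGM}, and the obstacle is described in Remark 3.5 of that paper. The next statement accordingly contains \cite[Corollaries 1.3 and 1.4]{FGM}.

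\begin{cor}\label{CLT}
Let $k$ be even, and assume the hypotheses of Theorem \ref{main} or of Theorem \ref{mainRH}. Choose $\tau\in[T,2T]$ at random with density proportional to $|N_\phi(t)-\hat\phi(0)|^k$. As $T\to\infty$, the law of $\log\zeta(\frac12+i\tau)/\sqrt{\log\log T}$ tends to that of a standard complex Gaussian.
\end{cor}

We follow \cite{FGM} in passing to Dirichlet polynomials by H\"older's inequality. There, the polynomial for $N_\phi$ is truncated to primes and their squares, the off-diagonal terms are bounded by counting solutions of a shifted equation, and the diagonal is sorted according to ten types of multiplicative relation. The moment theorems of Selberg and of Hughes and Rudnick are used to control the errors, and the conditional result rests on a separate analysis of Selberg's formula for $\log\zeta$.

Here we divide $\log\zeta$ by $\sqrt{\log\log T}$ at the outset, and treat a linear combination of all the polynomials as one sum of independent random variables, indexed by primes. With this normalization every summand is small, so a second-order Taylor expansion evaluates the moment generating function. Cauchy's estimate then gives all the joint moments, with the required error. Prime powers need no separate treatment, and the off-diagonal terms are handled by one elementary inequality. The resulting formula also supplies the bounds needed for H\"older's inequality, so neither of the two moment theorems is assumed.

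Apart from textbook estimates, we quote two classical results, both of which are also inputs to \cite{FGM}: the explicit formula \eqref{weil}, and the Selberg--Tsang approximation \eqref{ST}, which is an unweighted statement about $\log\zeta$ alone. No result of \cite{FGM} is used.

The individual devices are not new. Radziwi{\l}{\l} \cite[Section 3]{Radz} expresses the moments of a prime sum through a product over primes and Cauchy's formula, and such products are central to mod-Gaussian convergence \cite{JKN,Wahl}. That the off-diagonal terms are controlled by the geometric mean of two lengths is already seen in \cite[Theorem 2.6]{HR}. Bounding moments of sums over zeros by band-limited majorants, as we do for Theorem \ref{mainRH}, is the method of Rodgers \cite[Section 4]{Rodgers}, who generalizes a bound of Fujii. For prime sums weighted by the one-level density in families of $L$-functions, see \cite{RS,LS}.

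Section \ref{SecExplicit} expresses $N_\phi$ as a sum over prime powers, and Section \ref{SecApprox} reduces \eqref{moments} to a mean value of Dirichlet polynomials. In Section \ref{SecMoments} we evaluate this mean value and finish the proofs.

\subsection*{Notation}
The branch of $\log\zeta$ is the usual one, defined by continuous variation from $2$ to $2+it$ to $\frac12+it$. We write
\[
\langle F\rangle:=\frac1T\int_T^{2T}F(t)\,dt,\qquad \|F\|_q:=\langle|F|^q\rangle^{1/q},\qquad \varepsilon:=(\log\log T)^{-1/2}.
\]
Implied constants may depend on the test function and on all fixed parameters. Since \eqref{moments} is trivial for bounded $T\ge3$, we take $T$ large.

\section{The explicit formula}\label{SecExplicit}

Define
\[
\beta_n:=-\frac{\Lambda(n)}{\log T}\,\hat\phi\Big(\frac{\log n}{\log T}\Big),\qquad
D(t):=\sum_n\frac{\beta_n}{n^{1/2+it}},\qquad S=S_\phi:=D+\overline D .
\]
The coefficients $\beta_n$ are real and bounded, and vanish for $n>T^\eta$. The following lemma is standard (compare \cite[Section 2]{HR} and \cite[Lemma 2.1]{FGM}); we include its proof.

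\begin{lem}\label{explicit}
If $\phi$ satisfies \eqref{test}, then $N_\phi(t)-\hat\phi(0)=S_\phi(t)+O(1/\log T)$ uniformly for $T\le t\le 2T$.
\end{lem}

\begin{proof}
For $G\in C_c^\infty(\mathbb R)$ and $H(y)=\int G(u)e^{iyu}\,du$, the Riemann--Weil formula (see \cite[Lemma 2.1]{HR}) states that
\begin{equation}\label{weil}
\sum_\gamma H(\gamma)=\sum_\pm H(\pm\tfrac i2)+\frac1{2\pi}\int_{\mathbb R}H(y)\Omega(y)\,dy-\sum_\pm\sum_n\frac{\Lambda(n)}{\sqrt n}G(\pm\log n),
\end{equation}
where $\Omega(y)=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{iy}2)-\log\pi$. Take $G(u)=e^{-itu}\hat\phi(u/\log T)/\log T$, so that $H(y)=\phi(\frac{\log T}{2\pi}(y-t))$. The left side is $N_\phi(t)$, and the prime powers contribute $S_\phi(t)$. Integrating by parts $j\ge1+\eta/2$ times, we find
\[
H(\pm\tfrac i2)=\int_{\mathbb R}\hat\phi(u)\,T^{(\mp1/2-it)u}\,du\ll T^{\eta/2-j}\le T^{-1}.
\]
Stirling's formula gives $\Omega(y)=\log(2+|y|)+O(1)$, so the remaining term is
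\begin{align*}
\frac1{\log T}\int_{\mathbb R}\phi(v)\,\Omega\Big(t+\frac{2\pi v}{\log T}\Big)dv
&=\int_{\mathbb R}\phi(v)\Big(1+O\Big(\frac{1+|v|}{\log T}\Big)\Big)dv\\
&=\hat\phi(0)+O\Big(\frac1{\log T}\Big).\qedhere
\end{align*}
\end{proof}

\section{Reducing to Dirichlet polynomials}\label{SecApprox}

We use the following unconditional estimate of Selberg and Tsang \cite[Theorem 5.1]{Tsang}. For each even integer $q\ge2$ there is a $\theta_q>0$ such that, for every fixed $0<\theta\le\theta_q$,
\begin{equation}\label{ST}
\frac1T\int_T^{2T}\Big|\log\zeta(\tfrac12+it)-\sum_{p\le T^\theta}\frac1{p^{1/2+it}}\Big|^q\,dt\ll1 .
\end{equation}
Given a fixed $\theta>0$, let $\alpha_n:=\varepsilon$ if $n\le T^\theta$ is prime, and $\alpha_n:=0$ otherwise. Put
\[
P(t):=\sum_n\frac{\alpha_n}{n^{1/2+it}},\qquad Z(t):=\varepsilon\log\zeta(\tfrac12+it),\qquad W(t):=N_\phi(t)-\hat\phi(0).
\]

\begin{prop}\label{approx}
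Fix integers $h,\ell,k\ge0$ and an even integer $r>k$. Let $q=(h+\ell+1)r$ and $0<\theta\le\theta_q$. If $\|P\|_q\ll1$ and $\|S\|_r\ll1$, then
\[
\big\langle Z^h\overline Z^{\ell}W^k\big\rangle=\big\langle P^h\overline P^{\ell}S^k\big\rangle+O(\varepsilon).
\]
\end{prop}

\begin{proof}
By \eqref{ST} and Lemma \ref{explicit}, we have $\|Z-P\|_q\ll\varepsilon$ and $\|W-S\|_r\ll\varepsilon$. In particular, $\|Z\|_q$ and $\|W\|_r$ are bounded. Replace the $h+\ell+k$ factors on the left by those on the right, one at a time. Each step changes the mean by the mean of a product in which one factor is $Z-P$, $\overline Z-\overline P$, or $W-S$. Since $(h+\ell)/q+k/r\le1$, we may apply H\"older's inequality with exponent $q$ on the first $h+\ell$ factors and $r$ on the last $k$. One of the norms is $O(\varepsilon)$ and the others are bounded.
\end{proof}

\section{Moment estimates}\label{SecMoments}

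Let $X(p)$, for $p$ prime, be independent random variables, uniform on the unit circle. Extend $X$ completely multiplicatively, so that
\begin{equation}\label{orth}
\E\big[X(m)\overline{X(n)}\big]=\one(m=n).
\end{equation}
Let $\bP,\bD,\bS$ be obtained from $P,D,S$ on replacing $n^{-it}$ by $X(n)$. We first pass from the average over $t$ to this model, and then compute in the model.

\begin{prop}\label{transfer}
Fix integers $h,\ell,k\ge0$ and $\theta>0$ such that $(h+\ell)\theta+k\eta=2-6\delta$ with $\delta>0$. Then
\[
\big\langle P^h\overline P^{\ell}S^k\big\rangle=\E\big[\bP^h\overline\bP^{\ell}\bS^k\big]+O(T^{-\delta}).
\]
\end{prop}

\begin{proof}
Expanding $S^k=(D+\overline D)^k$, it suffices to compare the two averages of $A\overline B$, where $0\le j\le k$ and
\[
A=P^hD^j=\sum_{m\le M}\frac{A_m}{m^{1/2+it}},\qquad B=P^\ell D^{k-j}=\sum_{n\le N}\frac{B_n}{n^{1/2+it}}.
\]
Here $M=T^{h\theta+j\eta}$ and $N=T^{\ell\theta+(k-j)\eta}$, so $\sqrt{MN}=T^{1-3\delta}$. Since $\alpha_n,\beta_n\ll1$, the divisor bound gives $A_mB_n\ll T^\delta$. By \eqref{orth}, the terms $m=n$ of $\langle A\overline B\rangle$ add up to the expectation in the model. For $m\ne n$, we have $|\langle(n/m)^{it}\rangle|\le2/(T|\log(n/m)|)$ and
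\[
\frac1{\sqrt{mn}\,|\log(n/m)|}\le\frac1{\sqrt{mn}}+\frac1{|n-m|},
\]
because $1/\log(n/m)\le n/(n-m)=1+m/(n-m)$ when $m<n$. These terms therefore contribute
\[
\ll T^{\delta-1}\big(\sqrt{MN}+\min(M,N)\log T\big)\ll T^{\delta-1}\sqrt{MN}\log T\ll T^{-\delta}.\qedhere
\]
\end{proof}

\begin{prop}\label{model}
Fix integers $h,\ell,k\ge0$ with $k\eta<2$, and fix $\theta>0$. Then
\[
\E\big[\bP^h\overline\bP^{\ell}\bS^k\big]=\one(h=\ell)\,h!\,\mu_k\sigma_\phi^k+O(\varepsilon).
\]
\end{prop}

\begin{proof}
Let $a,b,c$ be complex numbers of modulus at most $1$; all estimates will be uniform in them. We have $a\bP+b\overline\bP+c\bS=\sum_pY_p$, a finite sum, where
\[
Y_p:=\sum_{n=p,p^2,\dots}\frac{(a\alpha_n+c\beta_n)X(n)+(b\alpha_n+c\beta_n)\overline{X(n)}}{\sqrt n}.
\]
The $Y_p$ are independent and have mean zero. Since $\alpha_n,\beta_n\ll\varepsilon\Lambda(n)$, they satisfy $Y_p\ll\varepsilon p^{-1/2}\log p\ll\varepsilon$. Hence, by Taylor expansion,
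\[
\E e^{Y_p}=1+\tfrac12\E Y_p^2+O\Big(\frac{\varepsilon^3\log^3p}{p^{3/2}}\Big)
=\exp\Big(\tfrac12\E Y_p^2+O\Big(\frac{\varepsilon^3\log^3p}{p^{3/2}}\Big)\Big).
\]
The errors sum to $O(\varepsilon^3)$. Multiplying over $p$ and computing $\E Y_p^2$ from \eqref{orth}, we obtain
\begin{equation}\label{mgf}
\E e^{a\bP+b\overline\bP+c\bS}=\exp\Big(\sum_n\frac{(a\alpha_n+c\beta_n)(b\alpha_n+c\beta_n)}n+O(\varepsilon^3)\Big).
\end{equation}

Mertens' estimates $\sum_{p\le x}1/p=\log\log x+O(1)$ and $\sum_{p\le x}(\log p)/p=\log x+O(1)$ give
\[
\sum_n\frac{\alpha_n^2}n=1+O(\varepsilon^2),\qquad
\sum_n\frac{\alpha_n\beta_n}n\ll\frac\varepsilon{\log T}\sum_{p\le T^\theta}\frac{\log p}p\ll\varepsilon .
\]
Put $F(u):=|u|\hat\phi(u)^2$ and $s^2:=\int_{\mathbb R}F(u)\,du$. The second of Mertens' estimates and partial summation also give
\[
\sum_n\frac{\beta_n^2}n=\frac1{\log T}\sum_p\frac{\log p}p\,F\Big(\frac{\log p}{\log T}\Big)+O\Big(\frac1{\log^2T}\Big)=\frac{s^2}2+O\Big(\frac1{\log T}\Big).
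\]
Thus \eqref{mgf} becomes
\[
\E e^{a\bP+b\overline\bP+c\bS}-e^{ab}e^{s^2c^2/2}\ll\varepsilon\qquad(|a|,|b|,|c|\le1).
\]
The left side is entire in $(a,b,c)$. By Cauchy's estimate, its derivative $\partial_a^h\partial_b^\ell\partial_c^k$ at the origin is $O(\varepsilon)$, and this derivative equals
\[
\E\big[\bP^h\overline\bP^{\ell}\bS^k\big]-\one(h=\ell)\,h!\,\mu_ks^k .
\]
Finally, $\mu_ks^k=\mu_k\sigma_\phi^k$: this is trivial for $k\le1$, and for $k\ge2$ we have $\eta<1$, so $s=\sigma_\phi$.
\end{proof}

Together, the two propositions show that
\begin{equation}\label{key}
\big\langle P^h\overline P^{\ell}S^k\big\rangle=\one(h=\ell)\,h!\,\mu_k\sigma_\phi^k+O(\varepsilon)\qquad\text{if }(h+\ell)\theta+k\eta<2 .
\end{equation}

\subsection*{Proof of Theorem \ref{main}}
Let $q=(h+\ell+1)r$. Since $k\eta<2$, we can fix $0<\theta\le\theta_q$ so small that $q\theta<2$ and $(h+\ell)\theta+k\eta<2$. We now use \eqref{key} three times. With exponents $(q/2,q/2,0)$ it gives $\|P\|_q\ll1$. With exponents $(0,0,r)$, which are admissible because $r\eta<2$, it gives
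\begin{equation}\label{Sbound}
\|S_\phi\|_r\ll1,
\end{equation}
since $S_\phi$ is real and $r$ is even. So Proposition \ref{approx} applies, and \eqref{key} with exponents $(h,\ell,k)$ yields
\begin{equation}\label{final}
\big\langle Z^h\overline Z^{\ell}W^k\big\rangle=\one(h=\ell)\,h!\,\mu_k\sigma_\phi^k+O(\varepsilon).
\end{equation}
Multiplying by $\varepsilon^{-h-\ell}=(\log\log T)^{(h+\ell)/2}$ gives \eqref{moments}.\qed

\subsection*{Proof of Theorem \ref{mainRH}}
The preceding proof used $r\eta<2$, rather than $k\eta<2$, only to obtain \eqref{Sbound}. We show that under the Riemann Hypothesis \eqref{Sbound} holds whatever the value of $\eta$.

Take a smooth, even, nonzero $f\ge0$ supported in $[-\frac1{4r},\frac1{4r}]$. Then $\hat f$ is real, and positive on $[-1,1]$. After multiplying $f$ by a constant, the nonnegative function $g=\hat f^{\,2}$ is at least $1$ on $[-1,1]$. Define
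\[
\psi(y):=\sum_{j\in\mathbb Z}m_j\,g(y-j),\qquad m_j:=\max_{j-1\le y\le j+1}|\phi(y)| .
\]
Then $\psi$ is even and $|\phi|\le\psi$ on $\mathbb R$. The $m_j$ decay faster than any power of $|j|$, so $\hat\psi(u)=(f*f)(u)\sum_jm_je^{-2\pi iju}$ is smooth. Thus $\psi$ satisfies \eqref{test} with $r\eta_\psi\le\frac12$, and \eqref{Sbound} holds for $\psi$. If every $\gamma$ is real, then $|N_\phi|\le N_\psi$. Lemma \ref{explicit}, applied to $\phi$ and to $\psi$, now gives
\[
\|S_\phi\|_r\le\|N_\psi\|_r+O(1)\le\|S_\psi\|_r+O(1)\ll1,
\]
as required.\qed

\subsection*{Proof of Corollary \ref{CLT}}
Since $\big||W|-|S|\big|\le|W-S|$, the proof of Proposition \ref{approx} applies equally with $|W|,|S|$ in place of $W,S$. For even $k$ we have $|S|^k=S^k$, so \eqref{final} holds with $|W|^k$ in place of $W^k$. The case $h=\ell=0$ gives $\langle|W|^k\rangle\to\mu_k\sigma_\phi^k>0$. Dividing, we find that $\E[Z(\tau)^h\overline{Z(\tau)}^{\ell}]\to\one(h=\ell)\,h!$ for all $h,\ell\ge0$. These are the mixed moments of the standard complex Gaussian, which is determined by its moments, and the claim follows \cite[Section 30]{Bill}.\qed

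\begin{thebibliography}{99}

\bibitem{Bill} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, New York, 1995.

\bibitem{FGM} A. Fazzari, M. Gerspach, and P. Minelli, \emph{Selberg's Central Limit Theorem weighted by Linear Statistics of Zeta Zeros}, arXiv:2507.04150 (2025).

\bibitem{HR} C. P. Hughes and Z. Rudnick, \emph{Linear statistics for zeros of Riemann's zeta function}, C. R. Math. Acad. Sci. Paris \textbf{335} (2002), 667--670. Numbering as in arXiv:math/0208220.

\bibitem{JKN} J. Jacod, E. Kowalski, and A. Nikeghbali, \emph{Mod-Gaussian convergence: new limit theorems in probability and number theory}, Forum Math. \textbf{23} (2011), 835--873.

\bibitem{LS} D. Lesesvre and A. I. Suriajaya, \emph{A connection between low-lying zeros and central values of $L$-functions}, arXiv:2605.12688 (2026).

\bibitem{Radz} M. Radziwi{\l}{\l}, \emph{Large deviations in Selberg's central limit theorem}, arXiv:1108.5092 (2011).

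\bibitem{RS} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Conditional lower bounds on the distribution of central values in families of $L$-functions}, Acta Arith. \textbf{214} (2024), 481--497.

\bibitem{Rodgers} B. Rodgers, \emph{A central limit theorem for the zeroes of the zeta function}, Int. J. Number Theory \textbf{10} (2014), 483--511. Numbering as in arXiv:1205.0303.

\bibitem{Selberg} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

\bibitem{Tsang} K.-M. Tsang, \emph{The distribution of the values of the Riemann zeta-function}, Ph.D. thesis, Princeton University, 1984.

\bibitem{Wahl} M. Wahl, \emph{On the mod-Gaussian convergence of a sum over primes}, Math. Z. \textbf{276} (2014), 635--654.

\end{thebibliography}

\end{document}
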